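\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\textbf{Interacting Noncommutative Two Time Physics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the gauge field backgrounds that two-time physics admits in a phase
space with Snyder brackets, prove the equivalence of the Snyder and Poisson
formulations, and quantize the interacting theory. We also study the backgrounds
globally. Compactly supported bi-local fields are classified by a return map of
the space of light rays. A nonzero Maxwell field on the null cone is never
equivalent to the free theory, and it always produces gauge orbits that cannot be
orbits of the group $Sp(2,R)$.
\end{abstract}

\section{Introduction}

Two-time physics [1,2] describes a particle in $d$ spacelike and two timelike
dimensions, subject to three first-class constraints that obey the $Sp(2,R)$
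algebra. Different gauge choices turn the same action into different one-time
systems.

Gravitational and gauge backgrounds were introduced by Bars [3]. He found that
closure of the algebra requires $X^{M}F_{MN}=0$, which in the gauge $X.A=0$ is
Dirac's homogeneity condition [4]. Bars and Deliduman [5] extended this to power
series in the momenta, and solved the closure equations in a convenient canonical
frame. These solutions are local. They do not decide when two backgrounds are
related by a global canonical transformation, or whether the gauge algebra
integrates to the group $Sp(2,R)$.

Snyder's brackets [6] appear in two-time physics as Dirac brackets in a particular
gauge [7]. Chagas-Filho [8] proposed to use them in the full $d+2$ dimensional
phase space, together with a bi-local gauge field $A_{M}(X,P)$ satisfying
\begin{equation}
X.A=0,\qquad (P-A).A=0,\qquad A^{2}=0  \tag{1.1}
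\end{equation}
He left open whether this formulation is equivalent to the one with Poisson
brackets, and suggested it as the basis of an interacting quantum theory. The
approach was continued in [9]. However, conditions (1.1) give $(P-A)^{2}=P^{2}$ and
$X.(P-A)=X.P$, so the field drops out of the action. Outside two-time physics,
Snyder's commutators have been obtained from a Jordanian twist of $sl(2)$ [10], and
phase space gauge fields on Snyder space are studied semiclassically in [11].

In this paper we assume no subsidiary conditions. We prove the equivalence asked
for in [8] for every bi-local field that is consistent with both brackets, and we
find necessary and sufficient conditions for the consistency of a field $A_{M}(X)$.
We then decide which of the resulting theories are really interacting. This is a
global question, and the main step in answering it is a rigidity theorem: if all
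trajectories of a massless charge on a compact space-time $S^{1}\times Y$ are
closed, the electromagnetic field vanishes. Space-times with closed light rays were
studied by Guillemin [12], and rigidity theorems for static magnetic fields on
surfaces appear in [13]. Our theorem allows time dependent electric and magnetic
fields of any size, and any dimension $d\geq 3$.

Section two gives an exact form of the relation between Snyder brackets and scale
transformations. Section three treats the equivalence and the subsidiary
conditions. The global results are in section four, the quantum theory in section
five, and some remarks in section six.

\section{Two-time Physics}

We take $d\geq 3$ and a flat metric $\eta_{MN}$ of signature $(d,2)$. All classical
fields are smooth. With the Poisson brackets $\{X_{M},P_{N}\}=\eta_{MN}$, the free
constraints $\phi_{1}=\frac{1}{2}P^{2}$, $\phi_{2}=X.P$, $\phi_{3}=\frac{1}{2}X^{2}$
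obey
\begin{equation}
\{\phi_{1},\phi_{2}\}=-2\phi_{1},\qquad \{\phi_{1},\phi_{3}\}=-\phi_{2},\qquad
\{\phi_{2},\phi_{3}\}=-2\phi_{3}  \tag{2.1}
\end{equation}
We introduce the derivations
\begin{equation}
Df=\{f,X.P\}=(X.\partial_{X}-P.\partial_{P})f,\qquad
Ef=\{f,\tfrac{1}{2}P^{2}\}=P.\partial_{X}f  \tag{2.2}
\end{equation}
The first generates the scale transformations
$(X,P)\rightarrow (e^{\beta}X,e^{-\beta}P)$. For real $\kappa$ define
\begin{equation}
\{f,g\}_{\kappa}=\{f,g\}-\kappa\,(Df\,Eg-Ef\,Dg)  \tag{2.3}
\end{equation}
On the coordinates this gives $\{P_{M},P_{N}\}_{\kappa}=0$ and
\begin{equation}
\{X_{M},P_{N}\}_{\kappa}=\eta_{MN}-\kappa P_{M}P_{N},\qquad
\{X_{M},X_{N}\}_{\kappa}=-\kappa L_{MN}  \tag{2.4}
\end{equation}
where $L_{MN}=X_{M}P_{N}-X_{N}P_{M}$. These are the Snyder brackets, used in [8]
with $\kappa=1$. They degenerate at $\kappa P^{2}=1$, and we take the Snyder phase
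space to be the region $\kappa P^{2}<1$.

In [8] they were derived from a local scale transformation with
$\beta=\frac{1}{2}P^{2}$, to first order in $\beta$. The exact transformation is
known [10]. Let $x,p$ be canonical variables and put
\begin{equation}
X=ux,\qquad P=\frac{p}{u},\qquad u=(1+\kappa p^{2})^{1/2}=(1-\kappa P^{2})^{-1/2}
\tag{2.5}
\end{equation}
This is a diffeomorphism of the region $1+\kappa p^{2}>0$ onto the region
$\kappa P^{2}<1$. Using $\{x_{M},u\}=\kappa p_{M}/u$ one recovers (2.4). Hence the
polynomial bracket (2.3) satisfies the Jacobi identity, and its symplectic potential
is
\begin{equation}
\theta_{\kappa}=p.dx=P.dX-(X.P)\,d\ln u  \tag{2.6}
\end{equation}

For the free constraints, (2.3) gives
\begin{equation}
\{\phi_{i},\phi_{j}\}_{\kappa}=(1-2\kappa\phi_{1})\{\phi_{i},\phi_{j}\}  \tag{2.7}
\end{equation}
This agrees with equations (2.18a) and (2.18b) of [8]. In (2.18c) of [8] the term
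$\phi_{2}^{2}$ should be replaced by $4\phi_{1}\phi_{3}$.

\section{2T Physics with General Abelian Gauge Fields}

Let $A_{M}(X,P)$ be arbitrary and write $\Pi=P-A$. The action and the constraints
are
\begin{equation}
S_{\kappa}=\int\Big(\theta_{\kappa}-\sum_{i}\lambda_{i}\phi_{i}\,d\tau\Big),\qquad
\phi_{1}=\tfrac{1}{2}\Pi^{2},\quad \phi_{2}=X.\Pi,\quad \phi_{3}=\tfrac{1}{2}X^{2}
\tag{3.1}
\end{equation}
Since $A$ is a function on phase space, its brackets are fixed by (2.3). The
constraint surface $C$ is the set of common zeros of the $\phi_{i}$ at which their
differentials are independent, and $\approx$ means equality on $C$. We call $A$
Poisson admissible if $\{\phi_{i},\phi_{j}\}\approx 0$, and Snyder admissible if
$\{\phi_{i},\phi_{j}\}_{\kappa}\approx 0$ for the given $\kappa\neq 0$. The gauge
orbits are then the leaves of the kernel of the symplectic form restricted to $C$.

We first substitute (2.5) in the action. With
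\begin{equation}
\tilde{A}(x,p)=u\,A(ux,p/u)  \tag{3.2}
\end{equation}
we have $\Pi=(p-\tilde{A})/u$. Therefore $\phi_{1}=u^{-2}\tilde{\phi}_{1}$,
$\phi_{2}=\tilde{\phi}_{2}$ and $\phi_{3}=u^{2}\tilde{\phi}_{3}$, where the
$\tilde{\phi}_{i}$ are built from $x,p,\tilde{A}$. After the multipliers are
rescaled, $S_{\kappa}$ becomes the Poisson action for $\tilde{A}$. The map
$A\rightarrow\tilde{A}$ is a bijection between fields on the two regions.

The question raised in [8] concerns the \emph{same} field with the two brackets.
Suppose that $A$ is Poisson admissible, and work on a scale invariant open set in
which all common zeros of the constraints belong to $C$. We have
$D\phi_{3}\approx 0$ and $E\phi_{3}=X.P$, so that
\begin{equation}
\{\phi_{i},\phi_{3}\}_{\kappa}\approx-\kappa\,(X.P)\,D\phi_{i}  \tag{3.3}
\end{equation}
Let $A$ be Snyder admissible as well. Then $D\phi_{i}=0$ at the points of $C$ where
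$X.P\neq 0$. If instead $X.P$ vanishes on an open subset of $C$, it is locally a
linear combination of the constraints there. In that case
$D\phi_{i}=\{\phi_{i},X.P\}$ vanishes by Poisson admissibility. Points of these two
kinds are dense in $C$, so $D$ is tangent to $C$. Since $C$ is closed, it is scale
invariant. Conversely, if $D\phi_{i}\approx 0$, the last term of (2.3) vanishes
weakly for every pair of constraints.

The map (2.5) moves each point along its own scaling orbit. It therefore preserves a
scale invariant $C$, and by (2.6) it carries one symplectic potential to the other.
Finally, $X.P\approx X.A$, and (2.6) shows that $\theta_{\kappa}-\theta_{0}$ is exact
on $C$ when this function is constant. We have proved

\medskip
\noindent\textbf{Result 1.} \emph{The Snyder theory with an arbitrary field $A$ is
the Poisson theory with the field (3.2) on the region $1+\kappa p^{2}>0$. A Poisson
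admissible field is Snyder admissible if and only if $C$ is scale invariant. In that
case (2.5) identifies the constraint surfaces, gauge orbits and reduced brackets of
the two theories with the same $A$, on the two regions. If $X.A$ is constant on $C$,
the two symplectic forms already coincide on $C$.}
\medskip

We now consider a field $A_{M}(X)$, defined near the null cone
$K=\{X^{2}=0,\ X\neq 0\}$, which is connected. The points of $C$ are those where
$X\in K$ and $\Pi$ is a null vector of $X^{\perp}$ not parallel to $X$. Put
\begin{equation}
s=X.A,\qquad B_{M}=(X.\partial+1)A_{M}  \tag{3.4}
\end{equation}
Then $X.B=X.\partial s$ and $X^{N}F_{MN}=\partial_{M}s-B_{M}$. We find
\begin{equation*}
D\phi_{1}\approx-\Pi.B,\qquad D\phi_{2}=-X.B,\qquad
E\phi_{2}=P^{2}-P.\partial s,\qquad E\phi_{3}\approx s
\end{equation*}
The only Poisson bracket of constraints that does not automatically vanish on $C$ is
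$\{\phi_{1},\phi_{2}\}\approx\Pi.(\partial s-B)$. Equation (2.3) then gives
\begin{equation}
\{\phi_{2},\phi_{3}\}_{\kappa}\approx\kappa s\,X.B  \tag{3.5a}
\end{equation}
\begin{equation}
\{\phi_{1},\phi_{3}\}_{\kappa}\approx\kappa s\,\Pi.B  \tag{3.5b}
\end{equation}
\begin{equation}
\{\phi_{1},\phi_{2}\}_{\kappa}\approx\Pi.\partial s
-(1-\kappa P^{2}+\kappa P.\partial s)\,\Pi.B-\kappa\,(X.B)\,E\phi_{1}  \tag{3.5c}
\end{equation}

Suppose that these vanish, with $\kappa\neq 0$. We need only the points with
$\kappa P^{2}<1$. For fixed $X\in K$, the corresponding $\Pi$ form an open subset of
the null cone of $X^{\perp}$. This subset is not empty. Indeed
$P^{2}\approx 2\Pi.A+A^{2}$, and either $\Pi.A$ takes all real values, or $A$ is
parallel to $X$ and $P^{2}\approx 0$. For $d\geq 3$ such a subset spans $X^{\perp}$.
A vector orthogonal to all these $\Pi$ is therefore parallel to $X$.

At a point of $K$ where $s\neq 0$, equation (3.5b) makes $B$ parallel to $X$. Then
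(3.5c) makes $\partial s$ parallel to $X$, so the restriction of $ds$ to $K$
vanishes. Thus $s$ is locally constant wherever it is nonzero, and by connectedness
it is constant on $K$. If the constant is zero, $\partial s$ is again parallel to
$X$, and $X.P\approx 0$. Equation (3.5c) reduces to $(1-\kappa P^{2})\,\Pi.B=0$, and
$B$ is parallel to $X$ in this case too. Conversely, if $s$ is constant on $K$ and
$B$ is parallel to $X$, every term in (3.5) vanishes. This gives

\medskip
\noindent\textbf{Result 2.} \emph{A field $A_{M}(X)$ is Snyder admissible if and
only if, on the null cone,}
\begin{equation}
X.A=\mathrm{constant},\qquad (X.\partial+1)A_{M}\ \text{is parallel to}\ X_{M}
\tag{3.6}
\end{equation}
\emph{Such a field is also Poisson admissible, and the two symplectic forms coincide
on $C$.}
\medskip

For $\kappa=0$, equations (3.5) only require $X^{N}F_{MN}$ to be parallel to
$X_{M}$. Any such field can be brought to the form (3.6) by subtracting $d\Lambda$,
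where $X.\partial\Lambda=s$ on $K$. So Dirac's condition on $X.A$, a gauge choice in
the commutative theory, is forced up to a constant by noncommutativity. No condition
on $A^{2}$ or $P.A$ is needed.

\section{2T Physics on the Whole Null Cone}

We now ask which admissible backgrounds are really different from the free theory.
Write $X=(r\cos t,r\sin t,\rho y)$ with $y\in S^{d-1}$, so that
$X^{2}=\rho^{2}-r^{2}$, and define the conjugate momenta by
\begin{equation*}
P.dX=k_{r}dr+k_{\rho}d\rho+k_{0}dt+k.dy
\end{equation*}
The surface $X\in K$, $X.P=0$ is given by $\rho=r$, $k_{\rho}=-k_{r}$. It is the
product of a plane, with coordinates $(\ln r,k_{r})$, and the cotangent bundle of
$N=S^{1}\times S^{d-1}$. On it
\begin{equation}
\theta_{\kappa}=\theta_{0}=k_{0}dt+k.dy,\qquad P^{2}=r^{-2}(|k|^{2}-k_{0}^{2})
\tag{4.1}
\end{equation}

We consider two classes of backgrounds. The first consists of the Maxwell fields
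(3.6) with $X.A=0$ on $K$. The restriction of $A.dX$ to $K$ annihilates the radial
vector and is scale invariant. It is therefore a one-form $A_{0}dt+a$ on $N$, and
every one-form on $N$ occurs. We write $F$ for its exterior derivative.

The second class consists of the bi-local fields
\begin{equation}
A.dX=-h(t,y,k)\,dt  \tag{4.2}
\end{equation}
Here $h$ has compact support in $S^{1}\times\mathcal{O}$, and $\mathcal{O}$ is
$T^{\ast}S^{d-1}$ without its zero section, the space of light rays. These fields
leave $\phi_{2}$ and $\phi_{3}$ unchanged and add $-(2k_{0}h+h^{2})/2r^{2}$ to
$\phi_{1}$. This term has scale weight $-2$ and Poisson commutes with $X^{2}$. Hence
(2.1) holds exactly, and by Result 1 the fields are also Snyder admissible. For them
we put $A_{0}=-h$ and $a=0$.

In both classes $\Pi^{2}=r^{-2}[\,|k-a|^{2}-(k_{0}-A_{0})^{2}]$ on the surface above.
The positive energy half $C^{+}$ of the constraint surface is
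\begin{equation}
k_{0}=-H,\qquad H=|k-a|-A_{0},\qquad k\neq a  \tag{4.3}
\end{equation}
On it $\theta_{0}=k.dy-H\,dt$. Each gauge orbit is thus the product of the plane and
a trajectory of the Hamiltonian $H$, with $t$ taken modulo $2\pi$. The orbit is
diffeomorphic to $\mathbb{R}^{2}\times S^{1}$ if the trajectory is closed, and to
$\mathbb{R}^{3}$ otherwise.

In the Snyder theory we keep only $r^{2}>q$, where $q=\kappa(|k|^{2}-k_{0}^{2})$.
Replacing the coordinate $\ln r$ by $\ln r^{2}+\ln(r^{2}-q)$ identifies this region
with the whole of $C^{+}$ and preserves (4.1). The two formulations are therefore
globally isomorphic, and everything below holds for both.

We call two backgrounds equivalent if a diffeomorphism between their surfaces
$C^{+}$ preserves $d\theta_{0}$. This includes every canonical transformation that
maps one surface to the other, whatever it does to the basis of constraints.

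We begin with the fields (4.2), for which $H=|k|+h$. The flow $g_{t}$ of $|k|$ on
$\mathcal{O}$ has period $2\pi$ and preserves $|k|$. The flow $\psi_{t}$ of $H$ is
therefore complete, and we define the return map $R_{h}=\psi_{2\pi}$. The isotopy
$g_{-t}\circ\psi_{t}$ ends at $R_{h}$ and is generated by $h_{t}\circ g_{t}$, where
$h_{t}=h(t,\cdot)$. So $R_{h}$ is a compactly supported Hamiltonian diffeomorphism.
Conversely, any such diffeomorphism is generated on $[0,2\pi]$ by a function $f_{t}$
that vanishes near the end points, and it equals $R_{h}$ for
$h_{t}=f_{t}\circ g_{-t}$.

We now use the standard suspension picture. Pass to the cover of $C^{+}$ on which $t$
is real, and label each trajectory by its value $z\in\mathcal{O}$ at $t=0$. The cover
becomes $\mathbb{R}^{2}\times\mathbb{R}\times\mathcal{O}$, and $d\theta_{0}$ becomes
the pull-back of the symplectic form of $\mathcal{O}$. The deck group is generated by
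\begin{equation}
(t,z)\rightarrow(t+2\pi,R_{h}^{-1}z)  \tag{4.4}
\end{equation}
If $R_{h'}=\sigma R_{h}^{\pm 1}\sigma^{-1}$ with $\sigma$ symplectic, then
$(t,z)\rightarrow(\pm t,\sigma z)$ descends to an equivalence. For the converse, note
that $\mathcal{O}$ is connected and has finite fundamental group when $d\geq 3$. Our
cover thus corresponds to the torsion subgroup of $\pi_{1}(C^{+})$, and every
equivalence lifts to it. The lift induces a symplectic map $\sigma$ of the space
$\mathcal{O}$ of gauge orbits of the cover. It conjugates the generator (4.4) to a
generator of the other deck group, so $R_{h'}=\sigma R_{h}^{\pm 1}\sigma^{-1}$.

We also need Montgomery's theorem [14]: a homeomorphism of a connected manifold
without boundary, all of whose points are periodic, has finite order. If all
trajectories are closed, $R_{h}$ therefore has finite order, and it is an isometry of
an averaged Riemannian metric. It is the identity for large $|k|$, so it is the
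identity everywhere. We conclude

\medskip
\noindent\textbf{Result 3.} \emph{Two backgrounds (4.2) are equivalent if and only if
their return maps are symplectically conjugate, up to inversion. Every compactly
supported Hamiltonian diffeomorphism of $\mathcal{O}$ occurs as a return map. The
space of gauge orbits in $C^{+}$ is $\mathcal{O}/R_{h}$. Unless the background is
equivalent to the free one, some gauge orbit is diffeomorphic to $\mathbb{R}^{3}$.}
\medskip

This does not settle the Maxwell case. There the perturbation does not have compact
support, the flow need not be complete, and it is not evident that a nonzero field
cannot return every trajectory to its starting point. We now show that it cannot.

The argument does not use the round sphere. Let $Y$ be any compact connected manifold
without boundary, of dimension at least two. Let the norm in (4.3) come from any
$2\pi$-periodic family of Riemannian metrics $\gamma_{t}$ on $Y$. Assume that every
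trajectory of $H$ in the region $k\neq a$ is closed. We shall prove that $F=0$.

Fix $t_{0}$ and $y_{0}\in Y$. The return map at time $t_{0}$ is a diffeomorphism of
the connected manifold $\{k\neq a\}\subset T^{\ast}Y$, and all its points are
periodic. By Montgomery's theorem the trajectories have a common period. Choose $T$
so that $T-t_{0}$ is a multiple of this period and of $2\pi$. Then
\begin{equation}
\text{every trajectory with }y(t_{0})=y_{0}\text{ has }y(T)=y_{0}  \tag{4.5}
\end{equation}
We take the multiple so large that every point of $Y$ can be reached from $y_{0}$ at
time $T$ by a curve of speed at most one.

Next we minimize the electromagnetic action over these causal curves. A related
variational problem is used for massive charges in [15], and the penalty term below
is the usual inf-convolution of Hamilton--Jacobi theory. Embed $Y$ in a Euclidean
space with norm $\Vert\cdot\Vert$. By a partition of unity, choose finitely many time
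dependent vector fields $Z_{j}$ with $\sum_{j}Z_{j}\otimes Z_{j}=\gamma_{t}^{-1}$. The
curves of speed at most one are the solutions of $\dot{y}=\sum_{j}v_{j}Z_{j}$ with
measurable controls $|v|\leq 1$. For $z\in Y$ and $\epsilon>0$ define
\begin{equation}
W_{\epsilon}(z)=\min_{y(t_{0})=y_{0}}\Big[\int_{t_{0}}^{T}(A_{0}+a.\dot{y})\,dt
+\frac{\Vert y(T)-z\Vert^{2}}{2\epsilon}\Big]  \tag{4.6}
\end{equation}
The minimum exists by Filippov's theorem [16], since the controls enter affinely and
range over a compact convex set. The integral is bounded uniformly over the curves,
and $z$ can be reached. Hence the end point $\bar{y}$ of any minimizer satisfies
$\Vert\bar{y}-z\Vert=O(\sqrt{\epsilon})$, uniformly in $z$.

We apply Pontryagin's maximum principle [16], which has no abnormal case when the
final time is fixed and the end point is free. It states that a minimizer has a
Lipschitz lift $(y(t),k(t))$ which solves, almost everywhere, Hamilton's equations
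for
\begin{equation}
\mathcal{H}=\sum_{j}v_{j}(t)\,(k-a).Z_{j}-A_{0}  \tag{4.7}
\end{equation}
The control $v(t)$ maximizes (4.7) for almost every $t$, and
\begin{equation}
k(T)=-\epsilon^{-1}(\bar{y}-z)\big|_{T_{\bar{y}}Y}  \tag{4.8}
\end{equation}
The maximum of (4.7) over the controls is $H$. Where $k\neq a$, the function
$H-\mathcal{H}$ is smooth and nonnegative, and it vanishes along the lift. Its
derivatives in $y$ and $k$ therefore vanish too, and the lift is a trajectory of $H$.
A closed trajectory stays away from $k=a$. So either $k\neq a$ on all of $[t_{0},T]$,
or $k=a$ on all of it.

In the first case (4.5) gives $\bar{y}=y_{0}$. This is impossible when $z$ lies in a
fixed compact set not containing $y_{0}$ and $\epsilon$ is small. For such $z$ and
$\epsilon$ we therefore have
\begin{equation}
k(t)=a(t,y(t)),\qquad t_{0}\leq t\leq T  \tag{4.9}
\end{equation}

We first draw the consequence for the magnetic field. The chord $\bar{y}-z$ is tangent
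to $Y$ at $\bar{y}$ up to terms of second order. Since $a$ is bounded, (4.8) and (4.9)
improve our estimate to $\Vert\bar{y}-z\Vert=O(\epsilon)$. The function $W_{\epsilon}$
is a minimum of uniformly Lipschitz functions, so it is Lipschitz and differentiable
almost everywhere. At a point $z$ of differentiability, the cost of a fixed
minimizer, viewed as a function of $z$, touches $W_{\epsilon}$ from above. Hence
\begin{equation}
dW_{\epsilon}(z)=-\epsilon^{-1}(\bar{y}-z)\big|_{T_{z}Y}=a(T,z)+O(\epsilon)
\tag{4.10}
\end{equation}
In the last step we used (4.8), (4.9), and the fact that the tangent spaces at $z$ and
$\bar{y}$ differ by $O(\epsilon)$. Away from $y_{0}$, the form $a(T,\cdot)$ is thus a
limit of exact forms in the sense of distributions. It is closed there, and by
continuity it is closed everywhere. Since $T=t_{0}$ modulo $2\pi$ and $t_{0}$ was
arbitrary,
\begin{equation}
\partial_{i}a_{j}-\partial_{j}a_{i}=0\qquad\text{for all }t  \tag{4.11}
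\end{equation}

The electric field remains. When $k=a$, Hamilton's equation for (4.7) reads
$\dot{k}_{i}=\dot{y}^{j}\partial_{i}a_{j}+\partial_{i}A_{0}$. Differentiating (4.9)
gives $\dot{k}_{i}=\partial_{t}a_{i}+\dot{y}^{j}\partial_{j}a_{i}$. With (4.11) we
obtain $\partial_{t}a_{i}-\partial_{i}A_{0}=0$ along the minimizer, and in particular
at its end point $(T,\bar{y})$. Letting $\epsilon\rightarrow 0$, the same holds at
$(T,z)$ for every $z\neq y_{0}$, and by continuity at $y_{0}$. Again $t_{0}$ was
arbitrary, so $F=0$.

Conversely, return to the round sphere and let $F=0$. The shift
$(k_{0},k)\rightarrow(k_{0}-A_{0},k-a)$ is then an equivalence with the free theory,
whose trajectories are all closed. We have proved

\medskip
\noindent\textbf{Result 4.} \emph{If all future directed trajectories of a massless
charge on $(S^{1}\times Y,-dt^{2}+\gamma_{t})$, in a smooth potential $A_{0}dt+a$, are
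closed, then $F=0$. For a Maxwell background of two-time physics, with either bracket,
the following are equivalent: (i) $F=0$ on $N$; (ii) the background is equivalent to
the free one; (iii) no gauge orbit in $C^{+}$ is diffeomorphic to $\mathbb{R}^{3}$.}
\medskip

A three-dimensional orbit of $Sp(2,R)$ is the quotient of this group by a discrete
subgroup. Its fundamental group contains $\pi_{1}(Sp(2,R))=\mathbb{Z}$, so it is not
$\mathbb{R}^{3}$. The same holds for every finite cover of the group. Results 3 and 4
therefore show that, in both classes, \emph{the gauge orbits can be the orbits of an
action of $Sp(2,R)$ only if the theory is equivalent to the free one}. No redefinition
of the constraints changes this.

\section{Quantized 2T Physics with Non-Abelian Gauge Fields}

Let $p_{M}=-i\hbar\partial_{M}$, and say that an operator $O$ has weight $w$ if
$[x.\partial,O]=wO$. Our operators are series $\sum_{w\leq w_{0}}O_{w}$ of matrix
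differential operators of integer weights, on an open cone in $\mathbb{R}^{d+2}$ not
containing the origin. Our states are series $\sum_{w\leq w_{0}}\Psi_{w}$ of
distributions on this cone, with $\Psi_{w}$ homogeneous of degree $w-(d+2)/2$. In any
product only finitely many terms contribute to each weight. Since $p^{2}$ has weight
$-2$, the binomial series
\begin{equation}
U=(1+\kappa p^{2})^{1/2}  \tag{5.1}
\end{equation}
defines an invertible operator for every real $\kappa$. We put
\begin{equation}
Q\Big(\sum_{w}O_{w}\Big)=\sum_{w}U^{w}O_{w}  \tag{5.2}
\end{equation}
Up to ordering, this is the Jordanian deformation of operators used in [10]. The map
$Q$ is Lorentz covariant. It is a linear bijection, because $U^{w}-1$ lowers the
weight. In the classical limit it replaces a symbol $f(x,p)$ of weight $w$ by
$u^{w}f(x,p)=f(X,P)$. It is thus an ordering rule for functions of the Snyder
variables.

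The coordinates are $\hat{X}_{M}=Ux_{M}$ and $\hat{P}_{M}=U^{-1}p_{M}$. From
$[x_{M},U]=i\hbar\kappa p_{M}U^{-1}$ we get $[\hat{P}_{M},\hat{P}_{N}]=0$ and
\begin{equation}
[\hat{X}_{M},\hat{P}_{N}]=i\hbar(\eta_{MN}-\kappa\hat{P}_{M}\hat{P}_{N}),\qquad
[\hat{X}_{M},\hat{X}_{N}]=-i\hbar\kappa\hat{L}_{MN}  \tag{5.3}
\end{equation}
where $\hat{L}_{MN}=\hat{P}_{N}\hat{X}_{M}-\hat{P}_{M}\hat{X}_{N}=x_{M}p_{N}-x_{N}p_{M}$.

Let $A_{M}(x)$ be any Yang--Mills potential, homogeneous of degree $-1$, with $x.A=0$.
The commutative constraints are
\begin{equation}
q_{1}=\tfrac{1}{2}(p-A)^{2},\qquad q_{2}=\tfrac{1}{2}(x.p+p.x),\qquad
q_{3}=\tfrac{1}{2}x^{2}  \tag{5.4}
\end{equation}
They have weights $-2,0,2$, and $[q_{2},O]=-i\hbar wO$ for $O$ of weight $w$. Also
$x.A=0$ gives $[q_{1},q_{3}]=-i\hbar q_{2}$. Hence
$[q_{i},q_{j}]=i\hbar\sum_{l}c_{ij}^{l}q_{l}$, with the structure constants of (2.1).

The Snyder constraints are $\Phi_{i}=Q(q_{i})=V_{i}q_{i}$, where
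$(V_{1},V_{2},V_{3})=(U^{-2},1,U^{2})$. The $V_{i}$ commute with each other, so
\begin{equation*}
[\Phi_{i},\Phi_{j}]=V_{i}[q_{i},V_{j}]V_{j}^{-1}\Phi_{j}
-V_{j}[q_{j},V_{i}]V_{i}^{-1}\Phi_{i}
\end{equation*}
\begin{equation}
+\,i\hbar\sum_{l}c_{ij}^{l}V_{i}V_{j}V_{l}^{-1}\Phi_{l}  \tag{5.5}
\end{equation}
In each term a constraint stands on the right, so there is no anomaly. Since the
$V_{i}$ are invertible, the equations $\Phi_{i}\Psi=0$ and $q_{i}\Psi=0$ have the same
solutions. The equation $q_{2}\Psi=0$ leaves only the term $\Psi_{0}$ of the series,
so no question of convergence arises for physical states. We arrive at

\medskip
\noindent\textbf{Result 5.} \emph{For every real $\kappa$ and every Yang--Mills
background as above, the rule (5.2) gives the exact Snyder commutators and a
constraint algebra free of anomalies. The physical states are the same distributions
as in the commutative theory.}
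\medskip

The proof uses only the form of $q_{2}$ and the closure of the $q_{i}$. It therefore
applies to any gravitational or higher-spin background whose constraints are
differential operators with these two properties.

There is also a gauge covariant version, in which $U^{2}=1+2\kappa q_{1}$. This
corresponds to the choice $\beta=\frac{1}{2}(P-A)^{2}$ made in [8], and it adds field
dependent terms to (5.3). Now $1-2\kappa\Phi_{1}=U^{-2}$ and
$[\Phi_{1},O]=U^{-2}[q_{1},O]U^{-2}$ for any $O$. It follows that
\begin{equation}
[\Phi_{1},\Phi_{2}]=-2i\hbar(1-2\kappa\Phi_{1})\Phi_{1}  \tag{5.6a}
\end{equation}
\begin{equation}
[\Phi_{1},\Phi_{3}]=-i\hbar\Phi_{2}(1-2\kappa\Phi_{1})  \tag{5.6b}
\end{equation}
\begin{equation}
[\Phi_{2},\Phi_{3}]=4i\hbar\kappa q_{1}q_{3}-2i\hbar U^{2}q_{3}
=-2i\hbar(1-2\kappa\Phi_{1})\Phi_{3}  \tag{5.6c}
\end{equation}
In this version the nonlinear algebra (2.7) holds exactly in every background, and the
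physical states are again unchanged.

\section{Concluding remarks}

We have replaced conditions (1.1), which describe a free particle, by necessary and
sufficient conditions that allow an arbitrary $d$-dimensional Maxwell field. With
these backgrounds the Snyder and Poisson formulations have the same gauge invariant
content, classically and after quantization. Noncommutativity of the $d+2$ coordinates
restricts the gauge in which the potential may be written, but it has no observable
effect on the particle. The backgrounds do have an invariant effect. It is measured by
the return map for the fields (4.2), and it is present for every Maxwell field with
$F\neq 0$.

Some limits of these results should be stated. Section four concerns Abelian fields
that are smooth on the whole null cone, where $t$ is periodic, and its conclusions do
not apply to a single Minkowski patch. We have not classified bi-local fields without
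compact support, nor the nonzero Maxwell fields among themselves. In section five the
backgrounds are not dynamical, and we have not defined an inner product on the
unconstrained states. The physical states can be given whichever inner product is used
in the commutative theory.

\end{document}
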